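# Torsion generated by the fermionic current in torsion-free general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract:**

This work asks whether spin can produce torsion in a theory whose connection is symmetric. Varani found a spin current in the momenta conjugate to the tetrad and suggested that it would give a torsion contribution. We prove that it does so in the high-frequency limit, and we compute the contribution exactly.

We consider sequences of exact solutions of the torsion-free Einstein–Dirac equations that oscillate on a length scale tending to zero. No symmetry, smallness or gauge condition is assumed. The limit spinor obeys a Dirac equation with an extra term, which is algebraic in the mean currents of the oscillations. For a chiral field this term is a totally antisymmetric torsion. It satisfies the Cartan equation with $-1/3$ times the Einstein–Cartan coupling.

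We also give explicit sequences for which the torsion is not zero. Their limits solve all the field equations of the corresponding theory with torsion.

# 1 Introduction

## 1.1 Spin and torsion

In Einstein–Cartan theory a Dirac field adds a totally antisymmetric contorsion $K_{abc}$ to the Levi-Civita connection. It is fixed by the spin tensor $S_{abc}$ through the Cartan equation [1]

$$K_{abc}=-\kappa S_{abc},\qquad \kappa=8\pi G. \tag{1}$$

In general relativity $K=0$, but the spin tensor still enters the canonical momenta of the tetrad [2,3,4]. Varani [3] computes this rotational current and proposes it as a source of torsion. That calculation gives no equation for the torsion, and every individual solution remains torsion-free.

## 1.2 High-frequency limits

A weak limit of solutions of a nonlinear system can satisfy a different system. For the vacuum Einstein equations this is the subject of Burnett's conjecture [5,6].

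We show that the same mechanism turns the rotational current into torsion. For a chiral field, the limit of torsion-free solutions obeys the Dirac equation with contorsion

$$K_{abc}=\frac{\kappa}{3}\,S^{\infty}_{abc}, \tag{2}$$

where $S^\infty$ is the weak limit of the spin tensors. Theorem 1 treats a general Dirac field of any mass, and Corollary 2 gives (2). Theorem 4 shows that the effect occurs. Earlier work is compared in Section 4.

# 2 Materials and Methods

## 2.1 Spinor action

The signature is $(+,-,-,-)$ and $R_{\mu\nu}=\partial_\rho\Gamma^\rho_{\mu\nu}-\cdots$. Latin indices refer to a tetrad $e_a$. Spinors are classical fields with commuting components.

We use $\{\gamma^a,\gamma^b\}=2\eta^{ab}$, $\gamma^{abc}=\gamma^{[a}\gamma^b\gamma^{c]}$ and $\hat v=v_a\gamma^a$. The charge conjugate $\psi^c$ is the complex conjugate in a Majorana representation, where all $\gamma^a$ are imaginary.

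The covariant derivative is

$$D_a=e_a+\tfrac14\omega_{abc}\gamma^b\gamma^c,\qquad \omega_{abc}=g(e_b,\nabla_{e_a}e_c). \tag{3}$$

Put $C_{abc}=g([e_a,e_b],e_c)$. The Koszul formula reads $2\omega_{abc}=C_{acb}-C_{abc}-C_{cba}$, and

$$\hat D=\gamma^a\left(e_a+\tfrac12\operatorname{div}e_a\right)+\tfrac14\omega_{[abc]}\gamma^{abc},\qquad \omega_{[abc]}=-\tfrac12C_{[abc]}. \tag{4}$$

With $L_f=\operatorname{Re}(i\bar\psi\hat D\psi)-m\bar\psi\psi$, the Lagrangian $-R/2\kappa+L_f$ gives the Einstein–Dirac equations

$$i\hat D\psi=m\psi,\qquad G_{ab}=\kappa T_{ab},\qquad T_{ab}(\psi)=\operatorname{Re}\left(i\bar\psi\gamma_{(a}D_{b)}\psi\right). \tag{5}$$

## 2.2 Canonical momenta and the Cartan equation

The spin tensor and the currents are

$$S^{abc}=\tfrac i4\bar\psi\gamma^{abc}\psi,\qquad J^a=\bar\psi\gamma^a\psi,\qquad J_5^a=\bar\psi\gamma^a\gamma^5\psi .$$

The connection enters $L_f$ through $\omega_{abc}S^{abc}=-\frac12C_{abc}S^{abc}$. For a time function $\tau$, the fermionic part of the momentum conjugate to $e_b^\nu$ is therefore

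$$\pi^b{}_\nu=-\sqrt{|g|}\;e_a^\tau\,S^{abc}e_{c\nu}. \tag{6}$$

This is the rotational current considered in [3].

A totally antisymmetric contorsion adds $\frac i4K_{abc}\gamma^{abc}$ to the operator $i\hat D$. Since $i\gamma^{abc}=\pm\epsilon^{abcd}\gamma_d\gamma^5$,

$$\tfrac i4S_{abc}\gamma^{abc}=-\tfrac38\hat J_5\gamma^5. \tag{7}$$

We will compare our limits with the following theory of massless fields $\psi_1,\dots,\psi_N$, in which $L_f,S,J_5,T$ are summed over the fields:

$$L_\zeta=-\frac{R}{2\kappa}+L_f+K_{abc}S^{abc}-\frac{1}{2\zeta\kappa}K_{abc}K^{abc}. \tag{8}$$

Einstein–Cartan theory is the case $\zeta=-1$.

Eliminating $K$ leaves the quartic term $L_4=-\frac{3\zeta\kappa}{16}J_5\cdot J_5$. The tetrad equation is $G_{ab}=\kappa[T_{ab}-\eta_{ab}(L_f+L_4)]$, and the spinor equations give $L_f=T^a{}_a=-2L_4$. The field equations of (8) are thus

$$K_{abc}=\zeta\kappa S_{abc},\qquad i\hat D\psi_I=\frac{3\zeta\kappa}{8}\hat J_5\gamma^5\psi_I,\qquad R_{ab}=\kappa T_{ab}. \tag{9}$$

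Throughout, $D$ and $R_{ab}$ belong to the Levi-Civita connection.

## 2.3 High-frequency sequences

Let $(e_n,\psi_n)$ be smooth solutions of (5) on an open set $\Omega\subset\mathbb R^4$. Let $e$ be a smooth tetrad and $\psi$ a continuous spinor field, and put $\phi_n=\psi_n-\psi$.

We call $(e,\psi)$ a *high-frequency limit* if there are numbers $\lambda_n\to0$ such that, on each compact set $\mathcal K\subset\Omega$:

- **(H1)** $|e_n-e|\le C\lambda_n$ and $|\partial e_n|\le C$.
- **(H2)** $|\psi_n|\le C$ and $|\partial\psi_n|\le C/\lambda_n$.
- **(H3)** The average $\phi_{n,R}(x)$ of $\phi_n$ over the coordinate ball of centre $x$ and radius $R\lambda_n$ satisfies
$$\lim_{R\to\infty}\ \limsup_{n\to\infty}\ \sup_{x\in\mathcal K}|\phi_{n,R}(x)|=0 .$$

Condition (H1) is Burnett's scaling. Conditions (H2) and (H3) say that $\psi_n$ oscillates about $\psi$ on the same scale, with an amplitude that need not be small. In particular $\phi_n\rightharpoonup0$.

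We pass to a subsequence on which the bilinears of $\phi_n$ converge weakly-\* in $L^\infty_{\rm loc}$. The *defect currents* are

$$V^a=\lim\bar\phi_n\gamma^a\phi_n,\qquad A^a=\lim\bar\phi_n\gamma^a\gamma^5\phi_n,\qquad W^a=\lim\overline{\phi_n^c}\,\gamma^a\phi_n. \tag{10}$$

The vector $V$ is future causal or zero.

# 3 Results

## 3.1 The limit of the Dirac equation

**The term that survives.** Write $e_{n,a}=e_a+\varepsilon_a{}^be_b$, and let $\partial_a$ be the derivative along $e_a$. Omitting the index $n$, define

$$h_{ab}=-2\varepsilon_{(ab)},\qquad H_a=\partial^bh_{ab}-\tfrac12\partial_ah^b{}_b,\qquad M=\tfrac38h^b{}_b-\tfrac14\varepsilon_{[bc]}\gamma^b\gamma^c .$$

To first order, $h$ is the perturbation of the metric.

Up to $O(\lambda_n)$, passing from $e$ to $e_n$ changes $\operatorname{div}e_a$ by $\partial^b\varepsilon_{ab}-\partial_a\varepsilon^b{}_b$. It changes $\omega_{[abc]}$ by $-\partial_{[a}\varepsilon_{bc]}$. Hence (4) gives

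$$\hat D_n\psi_n=\hat D\psi_n+\partial_b\left(\varepsilon_a{}^b\gamma^a\psi_n\right)+\mathcal E_n\psi_n+O(\lambda_n),$$

where

$$\mathcal E_n=-\tfrac12\gamma^a\partial^b\varepsilon_{ab}-\tfrac12\gamma^a\partial_a\varepsilon^b{}_b-\tfrac14\gamma^{abc}\partial_a\varepsilon_{bc}=\tfrac14\hat H+(\partial_aM)\gamma^a. \tag{11}$$

The last equality uses $\gamma^b\gamma^c\gamma^a=\gamma^{abc}+\eta^{bc}\gamma^a+\eta^{ca}\gamma^b-\eta^{ba}\gamma^c$.

The derivative of an $O(\lambda_n)$ quantity tends to zero as a distribution. Therefore

$$i\hat D\psi-m\psi=-i\lim\mathcal E_n\psi_n. \tag{12}$$

Both factors on the right oscillate. We use the Einstein equations to find their correlation.

**Local limits.** Fix a compact set $\mathcal K$ and points $x_n\in\mathcal K$. Introduce coordinates $y$ by $x=x_n+\lambda_ny^ae_a(x_n)$. As functions of $y$, both $\varepsilon/\lambda_n$ and $\psi_n$ are uniformly bounded and uniformly Lipschitz.

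Along a subsequence, $x_n\to x_0$ and these functions converge locally uniformly on $\mathbb R^4$. We denote the limits by $\varepsilon$ and $\Psi=\psi_0+\phi$, where $\psi_0=\psi(x_0)$ is constant, and call them a *local limit*. The fields $h,H,M$ of a local limit are defined as before, with $\partial_a=\partial/\partial y^a$.

Multiplying (5) by $\lambda_n$ and passing to the limit gives

$$\hat\partial\phi=0,\qquad \partial_aH_b+\partial_bH_a-\Box h_{ab}=2\kappa\,t_{ab}(\Psi), \tag{13}$$

where $t_{ab}(\Psi)=\operatorname{Re}(i\bar\Psi\gamma_{(a}\partial_{b)}\Psi)$.

To justify the second equation, use the coordinates $\lambda_ny$. For bounded $y$, the Christoffel symbols of $g_n$ are the sum of a constant, the linearized symbols of $h$, and $O(\lambda_n)$. So $\lambda_nR_{ab}(g_n)$ converges in distributions to the linearized Ricci tensor. The quantity $\lambda_nT_{ab}$ converges weakly, because its factor $\psi_n$ converges locally uniformly in $y$. The trace $m\bar\psi_n\psi_n$ is bounded and drops out.

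Now set

$$X_a=\operatorname{Re}(i\bar\psi_0\gamma_a\phi),\qquad Y_a=H_a-\kappa X_a .$$

Since $t_{ab}(\Psi)=\partial_{(a}X_{b)}+t_{ab}(\phi)$, the Einstein equation becomes

$$\partial_aY_b+\partial_bY_a-\Box h_{ab}=2\kappa\,t_{ab}(\phi). \tag{14}$$

Fix a real $\chi\in C_c^\infty(\mathbb R^4)$ with $\int\chi^2=1$, and put

$$\langle F\rangle_R=R^{-4}\int\chi(y/R)^2F(y)\,dy .$$

We write $F\sim0$ if $\langle F\rangle_R\to0$ as $R\to\infty$, uniformly over all local limits taken in $\mathcal K$. Every derivative of a uniformly bounded function is $\sim0$. The main estimate is proved in Appendix A.

**Lemma A.** *Local limits satisfy $\hat Y\phi\sim0$, $\bar\phi\phi\sim0$ and $\bar\phi\gamma^5\phi\sim0$.*

**Return to the sequence.** Put $X_{n,a}=\operatorname{Re}(i\bar\psi\gamma_a\phi_n)$ and consider the uniformly bounded fields

$$Z_n=\mathcal E_n\psi_n-\tfrac\kappa4\hat X_n\phi_n .$$

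Along a local limit, the rescaled $Z_n$ converge weakly-\* to

$$Z=\tfrac14\hat Y\phi+\tfrac14\hat H\psi_0+\partial_a(M\gamma^a\Psi),$$

where we used $\hat\partial\Psi=0$. The last two terms are derivatives of bounded functions. Lemma A therefore gives $Z\sim0$.

Every sequence of points of $\mathcal K$ has a subsequence that produces a local limit. So, for fixed $R$,

$$\limsup_{n}\ \sup_{x\in\mathcal K}\left|R^{-4}\!\int\chi(y/R)^2Z_n\big(x+\lambda_ny^ae_a(x)\big)\,dy\right|\le\sup_Z|\langle Z\rangle_R| .$$

Integrate the expression inside the modulus against a test function $w(x)$ supported in $\mathcal K$. The map $x\mapsto x+\lambda_ny^ae_a(x)$ differs from the identity by $O(R\lambda_n)$ in $C^1$. Changing variables gives

$$\limsup_n\Big|\int wZ_n\,dx\Big|\le\|w\|_{L^1}\sup_Z|\langle Z\rangle_R| .$$

Letting $R\to\infty$ shows that $Z_n\rightharpoonup0$. The same argument gives

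$$\bar\phi_n\phi_n\rightharpoonup0,\qquad \bar\phi_n\gamma^5\phi_n\rightharpoonup0. \tag{15}$$

Equation (12) now reads

$$i\hat D\psi-m\psi=\frac\kappa8\lim\left(\bar\psi\gamma_a\phi_n-\bar\phi_n\gamma_a\psi\right)\gamma^a\phi_n. \tag{16}$$

**Fierz rearrangement.** For any two spinors $\phi,\varphi$,

$$\gamma^a\phi\,\bar\varphi\gamma_a=\bar\varphi\phi-(\bar\varphi\gamma^5\phi)\gamma^5-\tfrac12(\bar\varphi\gamma_a\phi)\gamma^a-\tfrac12(\bar\varphi\gamma_a\gamma^5\phi)\gamma^a\gamma^5. \tag{17}$$

Taking $\varphi=\phi=\phi_n$ and using (15),

$$(\bar\phi_n\gamma_a\psi)\gamma^a\phi_n\rightharpoonup-\tfrac12(\hat V+\hat A\gamma^5)\psi .$$

In a Majorana representation $\gamma^0\gamma^a$ is symmetric, so $\bar\psi\gamma_a\phi_n=\overline{\phi_n^c}\gamma_a\psi^c$. The matrices $\gamma^0$, $\gamma^0\gamma^5$ and $\gamma^0\gamma^a\gamma^5$ are antisymmetric. Hence only the vector term of (17) survives for $\varphi=\phi_n^c$, and

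$$(\bar\psi\gamma_a\phi_n)\gamma^a\phi_n\rightharpoonup-\tfrac12\hat W\psi^c .$$

Substituting in (16) proves the main result.

**Theorem 1.** *Every high-frequency limit of solutions of the torsion-free Einstein–Dirac equations satisfies, in distributions,*

$$\boxed{\;i\hat D\psi-m\psi=\frac{\kappa}{16}\left(\hat A\gamma^5\psi+\hat V\psi-\hat W\psi^c\right).}\tag{18}$$

The right side depends only on the currents (10) at the same point. No other information about the oscillations enters it, and in particular none about the gravitational waves in the sequence.

## 3.2 Chiral fields

Let $m=0$ and $\gamma^5\psi_n=\pm\psi_n$, with a fixed sign. Then $W=0$ and $A=\pm V$. The right side of (18) becomes $\frac\kappa8\hat V\psi=\frac\kappa8\hat A\gamma^5\psi$.

For a chiral spinor, (17) gives $\hat J(\psi)\psi=0$. We may therefore replace $A$ by $J_5(\psi)+A=\lim J_5(\psi_n)$. Using (7), we obtain:

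**Corollary 2.** *A high-frequency limit of chiral solutions satisfies the Dirac equation with torsion*

$$\left(i\hat D+\tfrac i4K_{abc}\gamma^{abc}\right)\psi=0,\qquad K_{abc}=\frac\kappa3\lim S_{abc}(\psi_n). \tag{19}$$

*The canonical momenta (6) converge weakly to $-\frac3\kappa\sqrt{|g|}\,e^\tau_aK^{abc}e_{c\nu}$. Where $\psi\neq0$, the torsion term in (19) vanishes exactly when $V$ is a multiple of the null vector $J(\psi)$.*

For the last statement, note that $\hat V\psi=0$ implies $V\cdot J(\psi)=0$. A causal vector orthogonal to a null vector is parallel to it. The converse follows from $\hat J(\psi)\psi=0$.

The term in (18) requires large violations of the energy conditions, whatever the mass and chirality.

**Proposition 3.** *Suppose in addition that, for every constant null vector $k^a$, one has $T_{ab}(\psi_n)k^ak^b\ge-o(1/\lambda_n)$ locally uniformly. Then $i\hat D\psi=m\psi$.*

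*Proof.* In a local limit, $t_{ab}(\Psi)$ is trace-free and $t_{ab}(\Psi)k^ak^b\ge0$. It is also $\sim0$, by (13). Finitely many null vectors determine a trace-free symmetric tensor, so $|t_{ab}(\Psi)|\sim0$.

The calculation of Appendix A.3, applied to (13) in place of (14), then gives $\hat H\phi\sim0$. As in Section 3.1, this implies $\mathcal E_n\psi_n\rightharpoonup0$ in (12). ∎

## 3.3 Exact solutions with nonzero limit torsion

Take right-handed fields in the chiral representation, so that $\psi=(0,\xi)$ and $J^a=\xi^\dagger\sigma^a\xi$ with $\sigma^a=(1,\vec\sigma)$. Put $u=t-z$ and $v=t+z$. Given smooth real functions $a_I(u)$ and $b_I(v)$, for $I=1,\dots,N$, define

$$P=\int_0^u\sum_I a_I^2\,du,\qquad Q=\int_0^v\sum_I b_I^2\,dv,\qquad \rho=-\frac{\kappa^2}{16}PQ,$$

$$\xi_I=e^{-\rho/2}\begin{pmatrix}p_I\\ q_I\end{pmatrix},\qquad p_I=a_Ie^{-i\kappa Q/8},\qquad q_I=b_Ie^{-i\kappa P/8}. \tag{20}$$

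The cotetrad is

$$\theta^0=e^\rho dt,\qquad \theta^3=e^\rho dz,\qquad \theta^1+i\theta^2=dx^1+i\,dx^2+B. \tag{21}$$

Here $B$ is any smooth complex one-form on the $(t,z)$ plane with

$$dB=F\,\theta^0\wedge\theta^3,\qquad F=F^1+iF^2=-i\kappa e^{-\rho}\sum_I p_I^*q_I. \tag{22}$$

The field equations are checked in Appendix B.

**Lemma B.** *The fields (20)–(22) solve (9) with $\zeta=1/3$ on $\mathbb R^4$. For $N=1$ they solve the torsion-free system (5) with $m=0$.*

Now choose smooth real functions $a(u),\alpha(u),b(v),\beta(v)$. Let $(e_n,\psi_n)$ be the torsion-free solution with $N=1$ and profiles

$$a_n=a+\sqrt2\,\alpha\cos(u/\lambda_n),\qquad b_n=b+\sqrt2\,\beta\cos(v/\lambda_n).$$

Let $(e,\psi_{(1)},\psi_{(2)},\psi_{(3)})$ be the solution with $N=3$ and profiles

$$(a_I)=(a,\alpha,0),\qquad (b_I)=(b,0,\beta).$$

On compact sets $P_n-P$, $Q_n-Q$ and $\rho_n-\rho$ are $O(\lambda_n)$, with bounded first derivatives. It remains to choose the one-forms.

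Put $E_n=-\frac{i\kappa}2\exp[\rho_n+i\kappa(Q_n-P_n)/8]$, and define $E$ in the same way. Condition (22) reads $dB_n=a_nb_nE_n\,du\wedge dv$. It is solved by

$$B_n=\left(b_n\!\int_0^u(a_n-a)E_n\,du+b\!\int_0^uaE_n\,du\right)dv-\left(a\!\int_0^v(b_n-b)E_n\,dv\right)du .$$

For the three-field solution take $B=\big(b\int_0^uaE\,du\big)dv$.

The functions $E_n$ are uniformly Lipschitz on compact sets. One integration by parts shows that the integrals containing $a_n-a$ and $b_n-b$ are $O(\lambda_n)$. Hence $B_n-B=O(\lambda_n)$. The only unbounded factor in $\partial B_n$ is $b_n'=O(1/\lambda_n)$, and it multiplies one of these integrals. So (H1) holds.

Finally,

$$\psi_n=\psi_{(1)}+\sqrt2\cos(u/\lambda_n)\,\psi_{(2)}+\sqrt2\cos(v/\lambda_n)\,\psi_{(3)}+O(\lambda_n). \tag{23}$$

This gives (H3), and (H2) is clear from (20). It also gives $\lim S(\psi_n)=\sum_IS(\psi_{(I)})$. Together with the trace of the last equation in (9), we have proved:

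**Theorem 4.** *For any smooth real $a,\alpha,b,\beta$, the exact torsion-free solutions $(e_n,\psi_n)$ have the high-frequency limit $(e,\psi_{(1)})$ on $\mathbb R^4$, with*

$$V=e^{-\rho}\left[\alpha^2(e_0+e_3)+\beta^2(e_0-e_3)\right].$$

*The limit tetrad, the contorsion (19), the mean field $\psi_{(1)}$ and the envelopes $\psi_{(2)},\psi_{(3)}$ solve all the equations (9) with $\zeta=1/3$. Every $g_n$ has zero scalar curvature, while*

$$R(g)=\frac{\kappa^2}{8}\,J^\infty\!\cdot J^\infty,\qquad J^\infty=\lim J(\psi_n).$$

For example, $a=\beta=0$ and $\alpha=b=1$ give

$$g=e^{-\kappa^2uv/8}\,du\,dv-(dx^1)^2-(dx^2)^2,\qquad \xi=e^{\kappa^2uv/32}\begin{pmatrix}0\\ e^{-i\kappa u/8}\end{pmatrix}.$$

The torsion term in (19) is then nonzero at every point.

Constant rotations of the tetrad and a constant phase allow any future causal $V$ and any value of $\xi$ at the origin. So every pointwise value of the term in Corollary 2 is attained.

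# 4 Summary and conclusion

The torsion-free Einstein–Dirac system is not closed under high-frequency limits. The defect in its Dirac equation is given by (18). For chiral fields it is a torsion determined by the weak limit of the spin tensor, whose time components are the momenta of [3].

**Comparison with earlier work.**

- The canonical analysis without torsion goes back to Nelson and Teitelboim [2]. Thiemann [4] has recently revisited it, and notes that quartic fermion terms return when the rotation constraint is solved. Varani's later work [7] identifies torsion with derivatives of the antisymmetric tetrad perturbation, as a weak-field ansatz. Equation (19) is derived from the full nonlinear field equations.
- The idea that general relativity can imitate torsion is older. O'Connell [8] found spin–spin contact interactions of Einstein–Cartan size in a quantum version of Einstein's theory. Penrose [9] gave a suggestive argument for a torsion-like effect of circularly polarized gravitational waves. We know of no earlier limit theorem of the form (18) or (19).
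- Huneau and Luk [6] determine high-frequency limits in vacuum under a generalized wave coordinate condition. That condition forces $H\to0$ in (11) and would remove the present effect. Green and Wald [10] prove that backreaction is trace-free when matter obeys the weak energy condition. Theorem 4 shows that the trace need not vanish for classical Weyl fields, which violate that condition.
- The trilinear argument of Appendix A follows ideas of Joly, Métivier and Rauch [11], and the angular decomposition of Ionescu and Pausader used in [6]. The real profiles in (20) are those of "ghost" neutrinos [12]. A twisted metric for colliding neutrino waves, with Grassmann-valued fields, appears in [13].

**Scope.** The spinors are classical and oscillate on a single scale. For a non-chiral field, (18) contains two terms besides the axial torsion. We identify the limit Einstein equation only for the family of Theorem 4. The coupling is $\zeta=1/3$, so the limit theory differs from Einstein–Cartan theory in both sign and strength.

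# Appendix A: Proof of Lemma A

By a *wave* we mean a bounded solution of $\hat\partial f=0$ on $\mathbb R^4$ whose Fourier support lies in a fixed compact subset of $\mathbb R^4\setminus\{0\}$. In this appendix $\xi$ is the Fourier variable.

Since $\Box f=0$, the Fourier support lies on the null cone, so $|\xi_0|$ is bounded below on it. Thus $\partial_af$ and $\partial_0^{-1}f$ are again waves, bounded by a constant times $\|f\|_\infty$. All estimates below are uniform over local limits.

## A.1 A trilinear cancellation

*For uniformly bounded waves $f^1,f^2,f^3$,*

$$(\bar f^1\gamma_af^2)\gamma^af^3\sim0,\qquad(\bar f^1\gamma_0\partial_af^2)\gamma^af^3\sim0,\qquad(\partial_a\bar f^1\gamma_0f^2)\gamma^af^3\sim0. \tag{A.1}$$

*Proof.* Choose $p\in C_c^\infty(\mathbb R^3)$ with $\sum_{\nu\in\mathbb Z^3}p(\cdot-\nu)=1$. Choose an even $s\in C_c^\infty(\mathbb R\setminus\{0\})$ with $s(\xi_0)=1$ on the Fourier supports. For $0<\delta<1$, let $f_\nu$ be obtained from $f$ by the even multiplier

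$$m_\nu(\xi)=s(\xi_0)\,p\Big(\frac{\vec\xi}{\delta\xi_0}-\nu\Big).$$

Then $f=\sum f_\nu$, with finitely many nonzero terms.

The substitution $\vec\xi=\delta(\xi_0\nu+\vec\eta)$ turns $m_\nu$ into the fixed function $s(\xi_0)p(\vec\eta/\xi_0)$. Linear substitutions preserve the $L^1$ norm of the kernel of a multiplier. So, for any covector $k$ with $k_0=1$ and $|\vec k-\delta\nu|\le C\delta$,

$$|(\partial_a-k_a\partial_0)f_\nu|\le C\delta,\qquad|\hat kf_\nu|\le C\delta, \tag{A.2}$$

with constants independent of $\delta$ and $\nu$. The second bound follows from the first, applied to $\partial_0^{-1}f$, and the Dirac equation.

We also have

$$\sum_\nu\langle|f_\nu|^2\rangle_R\le C+C_\delta/R. \tag{A.3}$$

Indeed, commuting $\chi(y/R)$ with a multiplier costs $O_\delta(R)$ in $L^2$, while $\|\chi(y/R)f\|_{L^2}=O(R^2)$. Plancherel's theorem and $\sum|m_\nu|^2\le C$ then give (A.3).

Expand each expression in (A.1) into triples $(\nu_1,\nu_2,\nu_3)$. Three nonzero null covectors can sum to zero only if they are parallel. There are two cases.

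*No null covector lies in all three multiplier supports.* The Fourier support of the product is then contained in a fixed compact set that avoids the origin. The product is the divergence of a bounded field, so it is $\sim0$.

*Some null covector lies in all three.* Rescale it to $k$ with $k_0=1$. Then $|\nu_i-\nu_j|\le C$, and (A.2) holds for all three factors with this $k$.

For the first expression, split each factor as

$$f_\nu=\tfrac12\hat k\gamma_0f_\nu+\tfrac12\gamma_0\hat kf_\nu .$$

The second part is $O(\delta)$. The expression vanishes on the three first parts, because $\hat k\gamma_a\hat k=2k_a\hat k$ and $\hat k^2=0$. For the other two expressions, replace $\partial_a$ by $k_a\partial_0$ and use $\hat kf^3_{\nu_3}=O(\delta)$.

In every case the term is bounded pointwise by

$$C\delta\sum_{i=1}^3\left(|f^i_{\nu_i}|^2+|\partial_0f^i_{\nu_i}|^2\right).$$

Each $\nu$ occurs in a bounded number of such triples. By (A.3), their total mean is at most $C\delta$ in the limit $R\to\infty$. Letting $\delta\to0$ proves (A.1). ∎

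## A.2 Approximation by waves

Let $G$ be a Schwartz function whose Fourier transform has compact support and equals $1$ near the origin. Put

$$G_L=L^{-4}G(\cdot/L),\qquad \phi^L=(G_{1/L}-G_L)*\phi .$$

For each $L$ this is a wave, and $|\partial\phi^L|\le C$ independently of $L$. The Lipschitz bound gives $|\phi-G_{1/L}*\phi|\le C/L$.

By (H3), the average of $\phi$ over any translate of the ellipsoid $\{|y^ae_a(x_0)|\le R\}$ is at most $\mu(R)$ in modulus, where $\mu(R)\to0$. Replacing $\phi$ by this moving average changes $G_L*\phi$ by $O(R/L)$. Taking $R=\sqrt L$ gives

$$\|\phi-\phi^L\|_\infty\le\epsilon_L,\qquad\epsilon_L\to0. \tag{A.4}$$

Fix $L$ and put $\Phi=\partial_0^{-1}\phi^L$. For each $L'$, the quantity $t_{a0}(\phi^{L'})\gamma^a\Phi$ is a linear combination of expressions (A.1), so it is $\sim0$.

The difference $t_{a0}(\phi)-t_{a0}(\phi^{L'})$ is a sum of terms of size $O(\epsilon_{L'})$ and of derivatives of such terms. After an integration by parts, its mean against $\gamma^a\Phi$ is at most $C_L\epsilon_{L'}$. Letting $L'\to\infty$,

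$$t_{a0}(\phi)\,\gamma^a\Phi\sim0. \tag{A.5}$$

## A.3 Use of the Einstein equation

Set $b=0$ in (14) and multiply by $\gamma^a\Phi$. The right side is $\sim0$ by (A.5). On the left, $\hat\partial\Phi=0$ and $\Box\Phi=0$ give

$$(\partial_aY_0)\gamma^a\Phi\sim0,\qquad(\Box h_{a0})\gamma^a\Phi\sim0,\qquad(\partial_0Y_a)\gamma^a\Phi+\hat Y\phi^L\sim0 .$$

Therefore $\hat Y\phi^L\sim0$. Since $Y$ is bounded, (A.4) gives $\hat Y\phi\sim0$.

Finally, $2\phi^L=\hat\partial(\gamma_0\Phi)$ and $\partial_a\bar\phi\,\gamma^a=0$. Hence

$$2\bar\phi\phi^L=\partial_a(\bar\phi\gamma^a\gamma_0\Phi),\qquad2\bar\phi\gamma^5\phi^L=-\partial_a(\bar\phi\gamma^a\gamma^5\gamma_0\Phi).$$

Both are $\sim0$, and (A.4) completes the proof. ∎

# Appendix B: Proof of Lemma B

Let $r,s\in\{1,2\}$ and $\rho_a=e_a\rho$. Bilinears are summed over $I$. An index $\perp$ stands for the component $1$ plus $i$ times the component $2$.

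**Geometry.** The only nonzero commutator of the tetrad is

$$[e_0,e_3]=\rho_3e_0-\rho_0e_3-F^re_r .$$

The nonzero connection coefficients, up to antisymmetry in the last two indices, are

$$\omega_{003}=\rho_3,\qquad\omega_{303}=\rho_0,\qquad\omega_{r03}=\omega_{30r}=-\omega_{03r}=\tfrac12F^r .$$

The Ricci tensor has the standard Kaluza–Klein form

$$\begin{gathered}R_{00}=-R_{33}=-4e^{-2\rho}\partial_u\partial_v\rho-\tfrac12|F|^2,\qquad R_{03}=0,\\ R_{rs}=-\tfrac12F^rF^s,\qquad R_{0\perp}=\tfrac12e_3F,\qquad R_{3\perp}=\tfrac12e_0F.\end{gathered} \tag{B.1}$$

**Currents.** From (20),

$$J^0+J^3=2e^{-\rho}P',\qquad J^0-J^3=2e^{-\rho}Q',\qquad J^1+iJ^2=2e^{-\rho}\sum p_I^*q_I .$$

For right-handed fields $S^{123}=\frac14J^0$ and $S^{0ij}=\frac14\epsilon_{ijk}J^k$. So (22) says

$$F^r=2\kappa S^{03r},\qquad\text{that is,}\qquad (F^1,F^2)=\tfrac\kappa2(J^2,-J^1).$$

**Dirac equation.** The components satisfy

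$$2i\partial_vp_I=\tfrac\kappa4Q'p_I,\qquad2i\partial_uq_I=\tfrac\kappa4P'q_I. \tag{B.2}$$

Using (4) and $\omega_{[03r]}=-F^r/6$,

$$i\sigma^aD_a\xi_I=2ie^{-3\rho/2}\begin{pmatrix}\partial_vp_I\\ \partial_uq_I\end{pmatrix}-\tfrac14(F^1\sigma^2-F^2\sigma^1)\xi_I=\tfrac\kappa8J_a\sigma^a\xi_I .$$

This is the spinor equation of (9) with $\zeta=1/3$.

**Einstein equation.** Write $T_{ab}=\Theta_{(ab)}+\Sigma_{(ab)}$, where

$$\Theta_{ab}=\operatorname{Re}(i\bar\psi\gamma_ae_b\psi),\qquad \Sigma_{ab}=\omega_{acd}S_b{}^{cd}.$$

The nonzero components of $\Sigma$ are

$$\kappa\Sigma_{00}=-\kappa\Sigma_{33}=-\tfrac12|F|^2,\qquad\kappa\Sigma_{rs}=-\tfrac12F^rF^s,$$

$$\kappa\Sigma_{0\perp}=-\rho_3F+\tfrac{i\kappa}4J^0F,\qquad\kappa\Sigma_{3\perp}=-\rho_0F-\tfrac{i\kappa}4J^3F .$$

Since the profiles are real and independent of $x^1,x^2$,

$$\Theta_{00}=-\Theta_{33}=\tfrac\kappa4e^{-2\rho}P'Q',\qquad \Theta_{03}=\Theta_{30}=\Theta_{ar}=0 .$$

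The remaining components are $\Theta_{\perp b}=-ie^{-\rho}\sum(p_I^*\,e_bq_I-q_I\,e_bp_I^*)$. By (B.2) and (22),

$$\kappa\Theta_{\perp0}=e_3F+\rho_3F-\tfrac{i\kappa}4J^0F,\qquad\kappa\Theta_{\perp3}=e_0F+\rho_0F+\tfrac{i\kappa}4J^3F .$$

Adding $\Theta$ and $\Sigma$ and using $-4\partial_u\partial_v\rho=\frac{\kappa^2}4P'Q'$, we find that $\kappa T_{ab}$ equals (B.1) in every component. This proves (9).

For $N=1$ we have $\hat J\psi=0$. Then $\hat D\psi=0$, the tensor $T_{ab}$ is trace-free, and $R_{ab}=\kappa T_{ab}$ is the Einstein equation in (5). ∎

**Data availability**

The work is analytical and uses no data or numerical computation.
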